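\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zzw}{\mathcal{ZW}}
\newcommand{\Bbw}{\mathcal{BW}}
\newcommand{\cpx}[1]{#1\text{-}\mathrm{mC}_R}
\newcommand{\cl}[2]{#1\text{-}\mathrm{#2}}

\title{Model category structures on multicomplexes via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fu, Guan, Livernet and Whitehouse: for
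$2\le n\le\infty$, the category of $n$-multicomplexes has model structures whose
weak equivalences are detected on a chosen page of the spectral sequence, and
these are Quillen equivalent as $n$ varies. The structure maps are collected
into a power series $D(t)$. Dividing $t^k-s^k$ by $t-s$ gives the acyclic objects
needed for the model structures. Dividing $D(t)-D(s)$ by $t-s$ gives a natural
zigzag from any multicomplex to a bicomplex, which yields all the Quillen
equivalences at once.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main results of Fu, Guan, Livernet and Whitehouse~\cite{fglw} on
the homotopy theory of multicomplexes over a commutative unital ring $R$. A
multicomplex is a bigraded module with operators $d_0,d_1,\dots$ whose sum is a
differential on the total module. Filtering by columns produces a spectral
sequence $(E_r)_{r\ge0}$. Those with $d_i=0$ for $i\ge n$ form the category
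$\cpx{n}$, so that $n=2$ gives bicomplexes and $n=\infty$ imposes no condition.

The results to be proved are \cite[Theorems 3.28, 3.30 and 4.5]{fglw}. For
$r\ge0$ and $2\le n\le\infty$, the maps inducing isomorphisms on $E_{r+1}$ are
the weak equivalences of two right proper model structures on $\cpx{n}$, with
explicit fibrations and explicit generating sets. Moreover, for fixed $r$, each
inclusion between two terms of the chain
\[
  \cpx{2}\subset\cpx{3}\subset\dots\subset\cpx{n}\subset\dots\subset\cpx{\infty}
\]
is the right adjoint of a Quillen equivalence. These statements appear below as
Theorems~\ref{T:model} and~\ref{T:quillen}. We do not treat the supplementary
material on bounded multicomplexes and on examples in \cite[Sections 5--6]{fglw}.

The model structures for bicomplexes are due to Cirici, Egas Santander, Livernet
and Whitehouse~\cite{celw}, and the construction in~\cite{fglw} extends theirs,
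using the description of the spectral sequence in~\cite{lwz}. We keep their
witness functors, their staircase cones and their use of Kan's recognition
theorem. What changes is the verification. We write everything in terms of the
series $D(t)=\sum d_it^i$, a familiar device (see for example~\cite{dsv}). The
identities among witnesses then reduce to $D^2=0$, and both required properties
of the cones follow from the factorization of $t^k-s^k$. No pushout description
of the representing objects, tensor product or theory of $r$-homotopies is needed.

For the Quillen equivalences we take a different route. In~\cite{fglw},
$n$-multicomplexes are viewed as modules over a dg algebra $\mathcal C_n$, the
maps $\mathcal C_\infty\to\mathcal C_n$ are shown to be quasi-isomorphisms by a
homotopy on words in the $d_i$, and a comparison theorem for module categories is
applied. Hu~\cite{hu} has recently proved equivalences for the two-sided model
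structures of~\cite{clw} by induction over cells, starting from a computation
that is deduced in~\cite{fglw} from the theorem under discussion.
Brotherston~\cite{bro} compares bicomplexes with filtered complexes by means of
the cellularization principle.

Here we write down a homotopy inverse $Q$ to the inclusion. It is the usual
composite of the Koszul duality functors between modules over exterior and
polynomial algebras (see \cite{gkm} and \cite[Appendix B]{am}), in completed
form; rectification of homotopy algebras by such composites is also
classical~\cite[Section 11.4]{lv}. The point that we have not seen used before is
a degree bound. The comparison from $A$ to $QA$ is given by the divided difference
of $D$, and for an $n$-multicomplex this has degree at most $n-2$ in $t$. Its
mapping path object is therefore again an $n$-multicomplex. Thus one zigzag serves
for all $n$ and $r$, and no cofibrant object has to be examined.

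Section~\ref{S:prelim} sets up the notation, Section~\ref{S:model} constructs the
model structures and Section~\ref{S:compare} compares them. We quote only the
spectral sequence of a filtered complex and three general facts about model
categories, recalled in Section~\ref{S:facts}. No result of~\cite{fglw} or
\cite{celw} is assumed.

\section{Notations and preliminaries}\label{S:prelim}

All modules are $(\Z,\Z)$-bigraded $R$-modules, elements are homogeneous, and
surjectivity is meant in every bidegree. Throughout, $2\le n\le\infty$.

\begin{defn}
An \emph{$n$-multicomplex} is a module $A$ with maps $d_i$ of bidegree $(-i,1-i)$,
for $i\ge0$, such that $d_i=0$ for $i\ge n$ and $\sum_{i+j=l}d_id_j=0$ for all $l$.
A \emph{morphism} is a map of bidegree $(0,0)$ commuting with every $d_i$.
\end{defn}

The convention of~\cite{fglw} uses maps $\bar d_i$ with
$\sum_{i+j=l}(-1)^i\bar d_i\bar d_j=0$. Setting $d_i=(-1)^{i(q-p)}\bar d_i$ on
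$A^{p,q}$ identifies the two categories. Since $\cpx{n}$ is the category of
bigraded modules over a bigraded algebra, it is complete and cocomplete, its
objects are small, and objects can be specified by generators and relations.

Give the variables $s$ and $t$ bidegree $(1,1)$, and put
\[
  A[[t]]^{p,q}=\prod_{j\ge0}A^{p-j,q-j}\,t^j,\qquad D=D(t)=\sum_{i\ge0}d_it^i .
\]
Then $D$ is a $t$-linear operator of bidegree $(0,1)$ on $A[[t]]$, and the
multicomplex relations say that $D^2=0$. The module $A[[t]]^{p,q}$ is the $p$-th
stage of the column filtration of the total complex in degree $q-p$, and $t$ is
the inclusion of each stage into the next. So the usual formulas for the spectral
sequence of a filtered complex read $E_0(A)=A$ and, for $k\ge0$,
\[
  Z_k(A)=\{x\in A[[t]]\mid Dx\in t^kA[[t]]\},\qquad
  E_{k+1}(A)=\frac{Z_{k+1}(A)}{t^{-k}DZ_k(A)+tZ_k(A)} .
\]
As always, $E_{k+1}$ is naturally the homology of $E_k$, and $E_1(A)=H(A,d_0)$.

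\begin{defn}
A morphism $f$ is an \emph{$E_r$-quasi-isomorphism} if $E_{r+1}(f)$ is bijective.
We write $\Ee_r$ for the class of these morphisms.
\end{defn}

Each $\Ee_r$ contains $\Ee_0$, is closed under retracts and has the
two-out-of-three property.

\begin{defn}\label{D:fibre}
An \emph{$\infty$-morphism} $\phi\colon A\rightsquigarrow B$ of bidegree $(u,v)$ is
a series $\phi=\sum\phi_it^i$, with $\phi_i\colon A\to B$ of bidegree $(u-i,v-i)$,
such that $D\phi=\phi D$. Its \emph{fibre} is the multicomplex
\[
  F(\phi)^{p,q}=A^{p,q}\oplus B^{p+u,q+v-1},\qquad D(a,b)=(Da,\ \phi a-Db).
\]
\end{defn}

The projection $F(\phi)\to A$ is a morphism. If $A$ and $B$ are $n$-multicomplexes
and $\phi_i=0$ for $i\ge n$, then $F(\phi)$ is an $n$-multicomplex. The complex
$(F(\phi),d_0)$ is a shifted mapping cone of $\phi_0$, so it is acyclic when
$\phi_0$ is a quasi-isomorphism for $d_0$.

\section{Model structures on $n$-multicomplexes}\label{S:model}

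\subsection{Facts on model categories}\label{S:facts}

For a set of maps $I$, we write $\cl{I}{inj}$ for the maps with the right lifting
property with respect to $I$, and $\cl{I}{cell}$ for the transfinite composites of
pushouts of maps in $I$. We use the following standard results.

\begin{enumerate}
\item[(M1)] (Kan; see \cite[Theorem 2.1.19]{hovey}.) In a complete and cocomplete
category, let $\Ww$ be a subcategory that is closed under retracts and has the
two-out-of-three property, and let $I$ and $J$ be sets of maps with small domains.
If $\cl{I}{inj}=\Ww\cap\cl{J}{inj}$ and $\cl{J}{cell}\subseteq\Ww$, then there is a
model structure with weak equivalences $\Ww$, generating cofibrations $I$ and
generating trivial cofibrations $J$.
\item[(M2)] (\cite[Corollary 13.1.3]{hir}.) A model category in which all objects
are fibrant is right proper.
\item[(M3)] (\cite[Proposition 1.3.13]{hovey}.) A Quillen adjunction is a Quillen
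equivalence if and only if its derived adjunction is an equivalence of homotopy
categories.
\end{enumerate}

\subsection{Witness cycles and boundaries as polynomials}

\begin{defn}
Put $ZW_0(A)=A$, and for $k\ge1$ let $ZW_k(A)$ consist of the polynomials of degree
less than $k$ in $Z_k(A)$. Let $\tau\colon Z_k(A)\to ZW_k(A)$ be the natural
surjection that discards the higher powers of $t$. For $k\ge0$, put
\[
  BW_{k+1}^{p,q-1}(A)=\{(b,c)\in Z_k^{p+k,q+k-1}(A)\oplus Z_k^{p-1,q-1}(A)
  \mid \deg b\le k,\ \deg c<k\}
\]
and define
\[
  w\colon BW_{k+1}^{p,q-1}(A)\to ZW_{k+1}^{p,q}(A),\qquad
  w(b,c)=\tau(t^{-k}Db+tc).
\]
\end{defn}

The coefficient of $t^k$ in $b$ is unconstrained. Hence, up to shifts of bidegree,
\begin{equation}\label{E:BW}
  BW_1=ZW_0,\qquad BW_{k+1}=ZW_k\oplus ZW_0\oplus ZW_k\quad(k\ge1).
\end{equation}

\begin{rem}\label{R:signs}
This agrees with \cite[Definitions 3.4 and 3.6]{fglw}. There a witness cycle is a
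tuple $(a_j)_{j<k}$ with $\sum_{i+j=l}(-1)^i\bar d_ia_j=0$ for $l<k$, and the $j$-th
coordinate of $w_{k+1}(b;a;c)$ is
$(-1)^j\sum_{i=j+1}^{k+j}(-1)^i\bar d_ib_{k+j-i}+\bar d_ja+c_{j-1}$, with $c_{-1}=0$.
For a tuple of total degree $m=q-p$, let $\theta(a_j)=\sum(-1)^{j(m+1)}a_jt^j$. The
coefficient of $t^l$ in $D\theta(a_j)$ is
$(-1)^{l(m+1)}\sum_{i+j=l}(-1)^i\bar d_ia_j$. So $\theta$ identifies the two
versions of $ZW_k$, and for outputs of total degree $m$ it gives
\[
  \theta w_{k+1}(b;a;c)=w\bigl((-1)^{km}\theta b+t^ka,\ (-1)^{m+1}\theta c\bigr).
\]
\end{rem}

\begin{lemma}[cf.~{\cite[Proposition 3.7, Lemma 3.8]{fglw}}]\label{L:exact}
For $k\ge0$ there is a natural exact sequence
\[
  0\to ZW_{k+1}^{p+k,q+k-1}\to BW_{k+1}^{p,q-1}\xrightarrow{\ w\ }
  ZW_{k+1}^{p,q}\to E_{k+1}^{p,q}\to0 .
\]
\end{lemma}

\begin{proof}
We have $w(b,c)=0$ exactly when $b\in Z_{k+1}$ and $c\equiv-t^{-k-1}Db\bmod t^k$.
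For each $b\in ZW_{k+1}$ this determines $c$, which lies in $Z_k$ because $D^2=0$.
So $\ker w\cong ZW_{k+1}$.

The kernel $t^{k+1}A[[t]]$ of $\tau\colon Z_{k+1}\to ZW_{k+1}$ lies in $tZ_k$. Hence
$E_{k+1}$ is the quotient of $ZW_{k+1}$ by the elements $\tau(t^{-k}Db+tc)$ with
$b,c\in Z_k$ arbitrary. Replacing $(b,c)$ by $(b-t^{k+1}u,\,c+Du)$, or changing $c$
by a multiple of $t^k$, does not affect this element. We can thus arrange that
$\deg b\le k$ and $\deg c<k$, so these elements form the image of $w$.
\end{proof}

\subsection{Representing objects}

For $k\ge1$, the functor $ZW_k^{p,q}$ on $\cpx{n}$ is represented by the
$n$-multicomplex $\Zzw_k^n(p,q)$ with generators $x_j$ of bidegree $(p-j,q-j)$, for
$0\le j<k$, and relations $\sum_{i+j=l}d_ix_j=0$, for $0\le l<k$. For $k=0$ it is
represented by the free object $\Zzw_0^n(p,q)$ on one generator. By~\eqref{E:BW}, a
direct sum $\Bbw_{k+1}^n(p,q-1)$ of such objects represents $BW_{k+1}^{p,q-1}$.

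\begin{defn}
Let $\iota_{k+1}$ be the morphism representing $w$, and put
\[
  I_k^n=\{\iota_{k+1}\colon\Zzw_{k+1}^n(p,q)\to\Bbw_{k+1}^n(p,q-1)\}_{p,q\in\Z},
  \qquad J_k^n=\{0\to\Zzw_k^n(p,q)\}_{p,q\in\Z}.
\]
\end{defn}

By Remark~\ref{R:signs} and the Yoneda lemma, these are the sets of
\cite[Definition 3.24]{fglw}, up to isomorphism. A morphism $f$ is in
$\cl{J_k^n}{inj}$ precisely when $ZW_k(f)$ is surjective.

\begin{prop}\label{P:lift}
Let $f\colon A\to B$ be a morphism in $\cpx{n}$ and let $k\ge0$.
\begin{enumerate}
\item If $f$ and $ZW_k(f)$ are surjective, then $ZW_{k+1}(f)$ is surjective if and
only if $E_{k+1}(f)$ is.
\item $f\in\cl{I_k^n}{inj}$ if and only if $f\in\Ee_k$ and both $f$ and $ZW_k(f)$
are surjective.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscript $k+1$ from $ZW$, $BW$ and $E$. By~\eqref{E:BW}, $f$ and
$ZW_k(f)$ are both surjective if and only if $BW(f)$ is. So (1) follows from the
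exactness of $BW\to ZW\to E\to0$.

A lifting problem against $\iota_{k+1}$ is a pair $z\in ZW(A)$, $y'\in BW(B)$ with
$fz=wy'$. A solution is an element $y\in BW(A)$ with $wy=z$ and $fy=y'$.

Suppose that every problem has a solution. Then $E(f)$ is injective. Taking $z=0$
shows that $f$ is surjective on $\ker w$, which by Lemma~\ref{L:exact} means that
$ZW(f)$ is surjective. Hence $E(f)$ is bijective. Every $y'$ is now part of some
lifting problem, so $BW(f)$ is surjective.

Conversely, suppose that $E(f)$ is bijective and $BW(f)$ is surjective. By (1),
$ZW(f)$ is surjective, that is, $f$ is surjective on $\ker w$. Given a problem
$(z,y')$, injectivity of $E(f)$ provides $y_0$ with $wy_0=z$. Lift
$y'-fy_0\in\ker w$ to $y_1\in\ker w$. Then $y_0+y_1$ is a solution.
\end{proof}

\subsection{The model structures}

It remains to find enough acyclic objects. For $k\ge1$, the object below is the
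staircase cone of~\cite{celw,fglw} in different coordinates.

\begin{prop}\label{P:cover}
For $Y\in\cpx{n}$ and $k\ge0$, there is a morphism $\pi\colon F_k(Y)\to Y$ in
$\cpx{n}$ such that $ZW_k(\pi)$ is surjective and $E_{k+1}(F_k(Y))=0$.
\end{prop}

\begin{proof}
For $k\ge1$, let $Y'=Y[s]/(s^k)$, with the $d_i$ acting on coefficients, and put
\[
  \alpha=t-s,\qquad \beta=t^{k-1}+t^{k-2}s+\dots+s^{k-1}.
\]
For $k=0$, let $Y'=Y$ and $\alpha=\beta=1$. In both cases $\alpha$ and $\beta$ are
$\infty$-morphisms $Y'\rightsquigarrow Y'$ with $\alpha\beta=\beta\alpha=t^k$. As
$\alpha$ has degree at most $1$ in $t$ and $n\ge2$, the fibre $F(\alpha)$ is an
$n$-multicomplex. Let $\pi(a,b)$ be the coefficient of $s^{k-1}$ in $a$, or $a$
itself if $k=0$. Let $F_k(Y)$ be $F(\alpha)$, with the bigrading shifted so that
$\pi$ has bidegree $(0,0)$.

If $y\in Z_k(Y)$, then $D(\beta y,0)=(\beta Dy,t^ky)$ is divisible by $t^k$, and
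$\pi(\beta y,0)=y$. So $Z_k(\pi)$ is surjective, and hence so is $ZW_k(\pi)$.

The operator $h(a,b)=(\beta b,0)$ satisfies $Dh+hD=t^k$. Let $x\in Z_{k+1}(F_k(Y))$
and write $Dx=t^{k+1}u$, so that $Du=0$. Then $Dhx=t^k(x-thu)$ and $Dhu=t^ku$.
Therefore $hx$ and $hu$ lie in $Z_k$, and $x=t^{-k}D(hx)+t(hu)$ is zero in $E_{k+1}$.
\end{proof}

Following Brotherston~\cite{bro}, we index the fibrations by a set $S$ of pages.
This lets us treat both model structures of~\cite{fglw} together: Theorem~3.28 there
is the case $S=\{0,r\}$, and Theorem~3.30 is the case $S=\{0,1,\dots,r\}$.

\begin{thm}\label{T:model}
Let $r\ge0$, $2\le n\le\infty$ and $\{0,r\}\subseteq S\subseteq\{0,1,\dots,r\}$.
There is a right proper cofibrantly generated model structure on $\cpx{n}$ such that:
\begin{enumerate}
\item the class of weak equivalences is $\Ee_r$;
\item $f$ is a fibration if and only if $ZW_k(f)$ is surjective for all $k\in S$;
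\item the generating cofibrations and generating trivial cofibrations are
\[
  I=I_r^n\cup\bigcup_{k\in S\setminus\{0,r\}}J_k^n
  \qquad\text{and}\qquad J=\bigcup_{k\in S}J_k^n .
\]
\end{enumerate}
For $S=\{0,1,\dots,r\}$, a morphism $f$ is a fibration if and only if $E_k(f)$ is
surjective for $0\le k\le r$.
\end{thm}

\begin{proof}
The class $\cl{J}{inj}$ is the one described in (2), and
Proposition~\ref{P:lift}(2) gives $\cl{I}{inj}=\Ee_r\cap\cl{J}{inj}$. A map in
$\cl{J}{cell}$ is an inclusion $A\to A\oplus C$, where $C$ is a direct sum of objects
$\Zzw_k^n(p,q)$ with $k\in S$. By Proposition~\ref{P:cover}, the map
$\bigoplus_{k\in S}F_k(C)\to C$ is in $\cl{J}{inj}$, so it has a section. The
additive functor $E_{r+1}$ vanishes on its source, hence on $C$. Thus
$\cl{J}{cell}\subseteq\Ee_r$, and (M1) gives the model structure. All objects are
fibrant, so it is right proper by (M2). The last assertion follows from
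Proposition~\ref{P:lift}(1) by induction, starting from $ZW_0=E_0$.
\end{proof}

\section{Relationships between the model structures}\label{S:compare}

\subsection{From multicomplexes to bicomplexes}

\begin{defn}
For a multicomplex $A$, let $QA$ be the bicomplex with
$(QA)^{p,q}=A[[s]]^{p,q}\oplus A[[s]]^{p-1,q}$ and
\[
  d_0(x,y)=(D(s)x-sy,\ -D(s)y),\qquad d_1(x,y)=(y,0).
\]
\end{defn}

Its series $D_Q=d_0+td_1$ acts on pairs of elements of $A[[s,t]]$ by
\[
  D_Q(x,y)=\bigl(D(s)x+(t-s)y,\ -D(s)y\bigr).
\]
This is the mapping cone of $t-s$, so $D_Q^2=0$ as required.

\begin{prop}\label{P:zigzag}
There is a functor $P\colon\cpx{\infty}\to\cpx{\infty}$ with natural
$E_0$-quasi-isomorphisms
\[
  A\longleftarrow PA\longrightarrow QA,
\]
such that, for every $n\ge2$, $PA$ is an $n$-multicomplex whenever $A$ is.
\end{prop}

\begin{proof}
Consider the divided difference
\[
  \Delta=\frac{D(t)-D(s)}{t-s}=\sum_{i,j\ge0}d_{i+j+1}\,s^it^j,
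\]
an operator of bidegree $(-1,0)$ on $A[[s,t]]$. We have $D(s)\Delta+\Delta D(t)=0$,
because multiplication by $t-s$ is injective and takes the left side to
$D(t)^2-D(s)^2=0$. For $a\in A[[t]]$, put $\phi(a)=(a,\Delta a)$. Then
\[
  D_Q\phi(a)=\bigl(D(t)a,\ -D(s)\Delta a\bigr)
  =\bigl(D(t)a,\ \Delta D(t)a\bigr)=\phi(D(t)a),
\]
so $\phi\colon A\rightsquigarrow QA$ is a natural $\infty$-morphism of bidegree
$(0,0)$. If $A$ is an $n$-multicomplex, then $\phi_j=0$ for $j\ge n-1$.

The map $\phi_0$ is a quasi-isomorphism for $d_0$. Indeed, it is a section of the
chain map $(QA,d_0)\to(A,d_0)$ given by $(x,y)\mapsto x|_{s=0}$. The kernel of this
chain map is acyclic: a cycle $(sx,y)$ has $y=D(s)x$, and so equals $d_0(0,-x)$.

Now let $PA$ be the fibre of the $\infty$-morphism
\[
  A\oplus QA\rightsquigarrow QA,\qquad (a,z)\mapsto\phi(a)-z .
\]
By the observations after Definition~\ref{D:fibre}, it is an $n$-multicomplex
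whenever $A$ is, and its projections to the summands of $A\oplus QA$ are morphisms.
They are surjective, with kernels $F(-1_{QA})$ and $F(\phi)$ respectively. Both
kernels are acyclic for $d_0$, so both projections lie in $\Ee_0$.
\end{proof}

\subsection{Quillen equivalences}

For $n\le l$, the inclusion $i_{l,n}\colon\cpx{n}\to\cpx{l}$ has a left adjoint
$p_{l,n}$, which divides by the submulticomplex generated by the images of the
$d_j$ with $j\ge n$.

\begin{thm}\label{T:quillen}
Let $2\le n\le l\le\infty$. Give $\cpx{l}$ and $\cpx{n}$ the model structures of
Theorem~\ref{T:model}, for the same $r$ and $S$. Then
\[
  p_{l,n}\colon\cpx{l}\rightleftarrows\cpx{n}\colon i_{l,n}
\]
is a Quillen equivalence.
\end{thm}

\begin{proof}
The definitions of fibrations and weak equivalences do not involve $n$ or $l$, so
$i=i_{l,n}$ preserves both classes. It is therefore right Quillen, and its right
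derived functor is the functor that it induces on homotopy categories.

Regard $Q$ as a functor $\cpx{l}\to\cpx{2}\subseteq\cpx{n}$. Since
$\Ee_0\subseteq\Ee_r$, Proposition~\ref{P:zigzag} and the two-out-of-three property
show that $Q$ preserves weak equivalences. The same proposition gives natural
zigzags of weak equivalences from the identity to $iQ$ within $\cpx{l}$, and from
the identity to $Qi$ within $\cpx{n}$. So $i$ and $Q$ induce inverse equivalences of
homotopy categories, and (M3) applies.
\end{proof}

\begin{rem}
The computation on which the original proof rests, \cite[Proposition 4.2]{fglw},
now comes out as a consequence. Take $r=0$. Trivial fibrations are surjective on
$ZW_1$ by Proposition~\ref{P:lift}(1), so $\Zzw_1^l(0,0)$ is cofibrant. By
Theorem~\ref{T:quillen}, the unit $\Zzw_1^l(0,0)\to\Zzw_1^n(0,0)$ is a
quasi-isomorphism for $d_0$. This map of free objects on a $d_0$-cycle is the map
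$\mathcal C_l\to\mathcal C_n$ of~\cite{fglw}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{am} A.~Alekseev and E.~Meinrenken,
\emph{Equivariant cohomology and the Maurer--Cartan equation},
Duke Math. J. 130 (2005), 479--521.

\bibitem{bro} J.~A.~Brotherston,
\emph{A distributive lattice of model structures relating to spectral sequences},
arXiv:2402.09893.

\bibitem{celw} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse,
\emph{Model category structures and spectral sequences},
Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 2815--2848.

\bibitem{clw} J.~Cirici, M.~Livernet and S.~Whitehouse,
\emph{Model category structures on truncated multicomplexes for complex geometry},
arXiv:2501.13509.

\bibitem{dsv} V.~Dotsenko, S.~Shadrin and B.~Vallette,
\emph{De Rham cohomology and homotopy Frobenius manifolds},
J. Eur. Math. Soc. 17 (2015), 535--547.

\bibitem{fglw} X.~Fu, A.~Guan, M.~Livernet and S.~Whitehouse,
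\emph{Model category structures on multicomplexes},
Topology Appl. 316 (2022), 108104; arXiv:2001.10873.

\bibitem{gkm} M.~Goresky, R.~Kottwitz and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. 131 (1998), 25--83.

\bibitem{hir} P.~S.~Hirschhorn,
\emph{Model categories and their localizations},
Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{hovey} M.~Hovey,
\emph{Model categories},
Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{hu} J.~Hu,
\emph{Quillen equivalences for truncated multicomplexes},
arXiv:2608.07227.

\bibitem{lwz} M.~Livernet, S.~Whitehouse and S.~Ziegenhagen,
\emph{On the spectral sequence associated to a multicomplex},
J. Pure Appl. Algebra 224 (2020), 528--535.

\bibitem{lv} J.-L.~Loday and B.~Vallette,
\emph{Algebraic operads},
Grundlehren Math. Wiss. 346, Springer, 2012.

\end{thebibliography}

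\end{document}
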